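# Entanglement-Assisted Coding over Classical Channels: The Largest Gain at Finite Blocklength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entanglement shared by a transmitter and a receiver does not change the capacity of a classical channel, but it can make short codes more reliable. The known limits on this gain are those for arbitrary non-signaling correlations, and it has remained open whether entanglement can reach them. We determine the largest gain both for one bit and for large message sets. For one bit, entanglement multiplies the advantage over random guessing by at most $\sqrt2$, on every channel and for every shared state. An explicit family of channels shows that this constant is optimal. This replaces the factor $2$ of Hemenway, Miller, Shi, and Wootters by the exact value. For large message sets, we construct channels on which an assisted code makes no errors, while every unassisted code of the same size succeeds with probability at most $1-1/e+o(1)$. Hence, the largest factor by which entanglement can multiply the success probability is exactly $e/(e-1)$, the upper bound of Barman and Fawzi.

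## I. Introduction

Links that carry short packets are designed around the error probability attainable with a given number of messages and channel uses [1]. Capacity says little about this quantity, and a resource that leaves capacity unchanged may still improve it. Quantum entanglement between the transmitter and the receiver is such a resource. It cannot increase the capacity of a classical discrete memoryless channel [2], yet it can increase the number of messages sent without error [3] and the probability of delivering a single bit [4]. How large the improvement can be has remained unclear.

A block of channel uses is itself a channel, so it suffices to study one use of an arbitrary finite channel $W$. Let $S(W,M)$ and $S_{\rm E}(W,M)$ be the best success probabilities for $M$ equiprobable messages without and with entanglement. Guessing succeeds with probability $1/M$. We therefore measure the largest gain by

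$$
\gamma_M=\sup_W\frac{S_{\rm E}(W,M)-1/M}{S(W,M)-1/M},\tag{1}
$$

where $W$ ranges over the channels whose output distribution depends on the input.

### A. Prior Art

Prevedel *et al.* [4] gave a four-input channel on which one entangled qubit pair raises the one-bit success probability from $5/6$ to about $0.902$. The ratio in (1) is then $1/2+1/\sqrt2\approx1.207$. Their protocol is optimal for that channel among two-qubit protocols [5], [6]. Hemenway *et al.* [6] showed that no channel has a larger ratio if the shared quantum device has binary inputs and outputs. For unrestricted entanglement, they proved $\gamma_2\le2$. They left open the problem of finding stronger bounds, as well as the case of more than two messages.

The bound $\gamma_2\le 2$ holds for all non-signaling correlations, whose optimal performance coincides with the meta-converse of [1], as shown in [7]. Barman and Fawzi [8] extended this approach to every $M$. They proved that entanglement multiplies the success probability by at most $e/(e-1)$.

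The constants $2$ and $e/(e-1)$ are both tight for non-signaling correlations [6], [8]. This does not establish tightness for entanglement, since many non-signaling correlations have no quantum realization. The semidefinite hierarchy of [9] and the connection with contextuality in [10] provide further tools for individual channels. To our knowledge, the largest entanglement gain over all channels has not been determined, either for $M=2$ or as $M\to\infty$.

### B. Contributions

We prove that

$$
\gamma_2=\sqrt2,\qquad \lim_{M\to\infty}\gamma_M=\sup_{W,M}\frac{S_{\rm E}(W,M)}{S(W,M)}=\frac{e}{e-1}.\tag{2}
$$

Thus, entanglement falls strictly short of the non-signaling gain for one bit, but attains it for large message sets.

The upper bound for $M=2$ is a random-coding argument. From an arbitrary assisted code, we build an ensemble of unassisted codes in which the two codewords are independent half of the time and correlated otherwise. A new correlation inequality shows that this ensemble retains at least a fraction $1/\sqrt2$ of the advantage. The inequality places no restriction on the dimension or on the Schmidt coefficients of the shared state. The matching channels combine the parity channel of [6] with the anticommuting measurements that attain Tsirelson's bound [11].

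For large $M$, we apply the partition-system idea from Feige's hardness proof for maximum coverage [12] to parallel repetitions of the magic square game [13]–[15]. The link between coverage and channel coding is due to [8], and the use of Kochen–Specker configurations for zero-error coding is due to [3]. The resulting channels attain, in the limit, the entire tradeoff in [8] between success probability and number of messages.

### C. Paper Outline and Notation

Section II defines the codes and presents the correlation inequality. Section III treats two messages, and Section IV treats large message sets. Section V concludes the paper. The longer proofs are in the appendices.

Alphabets are finite and Hilbert spaces are finite-dimensional. We write $[k]=\{1,\dots,k\}$. The Pauli matrices are $X,Y,Z$. For $a\in\mathbb F_2^n$, we set $Z^a=Z^{a_1}\otimes\cdots\otimes Z^{a_n}$, and define $X^a$ in the same way. Dot products of binary vectors are taken modulo $2$. A *binary observable* is a Hermitian matrix whose square is $I$. The maximally entangled state $|\Phi\rangle=d^{-1/2}\sum_{i=1}^d|i\rangle|i\rangle$ satisfies $\langle\Phi|A\otimes B|\Phi\rangle=\operatorname{tr}(AB^{\mathsf T})/d$.

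## II. A Correlation Inequality for Assisted Codes

### A. Unassisted and Assisted Codes

Let $W(y|x)$ be a channel from $\mathcal X$ to $\mathcal Y$. Without assistance, maximum-likelihood decoding gives

$$
S(W,M)=\max_{x_1,\dots,x_M}\frac1M\sum_y\max_{m}W(y|x_m).\tag{3}
$$

In an assisted code, the terminals share a state $|\psi\rangle$. To send $m$, the transmitter applies a measurement $\{E^m_x\}_{x\in\mathcal X}$ to its part of the state and feeds the outcome to the channel. On observing $y$, the receiver applies a measurement $\{F^y_m\}_{m\in[M]}$ to its part and outputs the result. Hence,

$$
S_{\rm E}(W,M)=\sup\frac1M\sum_{m,x,y}W(y|x)\,\langle\psi|E^m_x\otimes F^y_m|\psi\rangle,\tag{4}
$$

where the supremum is over all dimensions, states, and measurements. By purification and Naimark dilation, there is no loss in taking the state pure and the transmitter's measurements projective.

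We will use the following two bounds of Barman and Fawzi [8, Th. 3.1 and the discussion following it]:

$$
S(W,L)\ge\frac ML\Big(1-\big(1-\tfrac1M\big)^L\Big)S_{\rm E}(W,M),\tag{5}
$$

$$
S(W,M)-\tfrac1M\ge\Big(1-\big(1-\tfrac1M\big)^{M-1}\Big)\Big(S_{\rm E}(W,M)-\tfrac1M\Big).\tag{6}
$$

They are proved there for $L,M\le|\mathcal X|$, with the larger non-signaling value in place of $S_{\rm E}$. The restriction on $L$ and $M$ is immaterial, because duplicating inputs changes neither (3) nor (4).

### B. The Inequality

The next lemma is the building block of our upper bound.

**Lemma 1.** *Let $|\psi\rangle$ be a bipartite pure state with reduced state $\sigma$ on the first system. Let $U_1,U_2$ be binary observables on the first system, and let $B$ be a Hermitian matrix on the second system with $-I\preceq B\preceq I$. Then*

$$
\sqrt2\,\langle\psi|(U_1-U_2)\otimes B|\psi\rangle+\operatorname{tr}(\sigma U_1)\operatorname{tr}(\sigma U_2)+\operatorname{tr}\big(\sigma^{1/2}U_1\sigma^{1/2}U_2\big)\le2.\tag{7}
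$$

*Proof:* See Appendix A. ∎

The first term measures how well the receiver can tell which observable was measured, given the outcome. The other two terms are the correlations of the outcomes under two classical couplings. The lemma says that if the receiver does well, the outcomes must often disagree under at least one coupling.

For example, take a maximally entangled qubit pair, $U_{1,2}=Z\cos\phi\pm X\sin\phi$, and $B=X$. Then (7) reads $2\sqrt2\sin\phi\le1+2\sin^2\phi$. Equality holds at $\phi=\pi/4$, where the two observables anticommute.

## III. A Two-Message Scenario

For $M=2$, we work with the *biases* $\beta(W)=2S(W,2)-1$ and $\beta_{\rm E}(W)=2S_{\rm E}(W,2)-1$. It follows from (3) that

$$
\beta(W)=\max_{x,x'}\mathrm{TV}(x,x'),\qquad \mathrm{TV}(x,x')=\frac12\sum_y\big|W(y|x)-W(y|x')\big|.\tag{8}
$$

For an assisted code, set $B_y=F^y_1-F^y_2$. Substituting $F^y_{1,2}=(I\pm B_y)/2$ into (4) shows that the bias of the code is

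$$
b=\frac12\sum_{x,y}W(y|x)\,\langle\psi|(E^1_x-E^2_x)\otimes B_y|\psi\rangle.\tag{9}
$$

### A. Upper Bound on the Gain

Let $\sigma$ be the transmitter's reduced state. We draw a pair of codewords $(x,x')$ from

$$
\pi(x,x')=\frac12\operatorname{tr}(\sigma E^1_x)\operatorname{tr}(\sigma E^2_{x'})+\frac12\operatorname{tr}\big(\sigma^{1/2}E^1_x\sigma^{1/2}E^2_{x'}\big).\tag{10}
$$

Each trace is nonnegative, and each of the two terms sums to $1/2$. Thus, $\pi$ is a probability distribution. The second term is the coupling associated with the pretty good measurement [16].

**Theorem 1.** *For every channel $W$, every assisted two-message code with projective measurements at the transmitter satisfies*

$$
b\le\sqrt2\sum_{x,x'}\pi(x,x')\,\mathrm{TV}(x,x').\tag{11}
$$

*Consequently, $\beta_{\rm E}(W)\le\sqrt2\,\beta(W)$.*

*Proof:* Appendix B proves (11) by applying Lemma 1 to the level sets of the transition probabilities. The second claim follows from (8). ∎

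### B. A Family of Extremal Channels

For $n\ge1$, define a channel $V_n$ with inputs $(m,z)\in\{1,2\}\times\mathbb F_2^n$. The channel draws a pair $(a,a')\in\mathbb F_2^n\times\mathbb F_2^n$ uniformly among those with $a\cdot a'=1$. It outputs $(a,a',a\cdot z)$ if $m=1$, and $(a,a',a'\cdot z)$ if $m=2$.

The constraint $a\cdot a'=1$ makes $Z^a$ and $X^{a'}$ anticommute. At the same time, it leaves the parities of any two fixed inputs with almost no negative correlation.

**Theorem 2.** *For every $n\ge1$,*

$$
\beta(V_n)=\frac{2^n}{2(2^n-1)},\qquad\beta_{\rm E}(V_n)\ge\frac1{\sqrt2}.\tag{12}
$$

*The lower bound is attained with $n$ maximally entangled qubit pairs. Consequently, $\gamma_2=\sqrt2$.*

*Proof:* Appendix C proves (12). It gives $\gamma_2\ge\sqrt2\,(1-2^{-n})$ for every $n$, and Theorem 1 gives $\gamma_2\le\sqrt2$. ∎

Erasing the channel output with probability $1-\eta$ multiplies both (8) and (9) by $\eta$. Applying such erasures to $V_n$, we obtain

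$$
\sup\{\beta_{\rm E}(W):\beta(W)\le\beta_0\}=\sqrt2\,\beta_0,\qquad0<\beta_0\le\tfrac12.\tag{13}
$$

In particular, over all channels with unassisted success probability at most $3/4$, the supremum of the assisted success probability is $\cos^2(\pi/8)$. These are also the classical and quantum values of the CHSH game [11], [14].

### C. Numerical Analysis

The table evaluates (12). In each row, the assisted code succeeds with probability $0.8536$.

| $n$ | Inputs | Outputs | $S(V_n,2)$ | Ratio of biases |
|---|---|---|---|---|
| 3 | 16 | 56 | 0.7857 | 1.237 |
| 4 | 32 | 240 | 0.7667 | 1.326 |
| 5 | 64 | 992 | 0.7581 | 1.370 |
| 6 | 128 | 4032 | 0.7540 | 1.392 |

Three qubit pairs already exceed the limit $1.207$ that holds for binary quantum devices [6]. Six pairs come within $2\%$ of the optimum.

## IV. Large Message Sets

We now show that, for large $M$, entanglement attains the non-signaling bound (5).

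### A. The Magic Square Game

Consider the Mermin–Peres array [13] of real symmetric binary observables on two qubits:

$$
\begin{matrix}
I\otimes Z& Z\otimes I& Z\otimes Z\\
X\otimes I& I\otimes X& X\otimes X\\
X\otimes Z& Z\otimes X& Y\otimes Y
\end{matrix}\tag{14}
$$

A *line* is a row or a column. The three observables on a line commute. Their product is $-I$ for the last column and $I$ for every other line. An assignment of signs to the cells of a line is *valid* if it has the corresponding product.

In the magic square game [14], a line and a cell on that line are chosen uniformly. One player receives the line and returns a valid assignment. The other receives the cell and returns a sign. They win if they agree on that cell. Classical players cannot always win, because no assignment to all nine cells is valid on all six lines.

Raz's parallel repetition theorem [15] states the following. If classical players cannot win a finite two-player one-round game with certainty, there is a $\theta<1$ such that, for every $r\ge1$, they win all of $r$ independent instances played in parallel with probability at most $\theta^r$. We fix such a $\theta$ for the magic square game.

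### B. The Channel

Fix integers $r,s\ge1$ and $k\ge2$. Let $\mathcal V$ be the set of tuples $v=(\ell_1,\dots,\ell_r,i)$, where the $\ell_t$ are lines and $i\in[s]$. Its size is $K=s6^r$. The index $i$ serves only to adjust this size.

For a tuple of cells $u=(c_1,\dots,c_r)$, write $v\sim u$ if $c_t\in\ell_t$ for every $t$. An *answer* $a$ for $v$ consists of a valid assignment to each $\ell_t$. If $v\sim u$, let $p_{v,u}(a)\in\{\pm1\}^r$ list the signs that $a$ gives to $c_1,\dots,c_r$.

The channel inputs are the pairs $x=(v,a)$, where $a$ is an answer for $v$. The outputs are the tuples $y=(u,v_1,\dots,v_k,h)$, where $v_j\sim u$ for every $j$ and $h$ is a function from $\{\pm1\}^r$ to $[k]$. Let $P_0$ be the following distribution on outputs:

1. The tuple $u$ is uniform.
2. Given $u$, the $v_j$ are independent and uniform on $\{v:v\sim u\}$.
3. The function $h$ is uniform and independent of everything else.

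We call $(v,a)$ *compatible* with $y$ if, for some $j\in[k]$,

$$
v_j=v\quad\text{and}\quad h\big(p_{v,u}(a)\big)=j.\tag{15}
$$

Each line has three cells and each cell lies on two lines, so each $v_j$ is uniform on $\mathcal V$. For a fixed input, the $k$ events in (15) are disjoint, and each has probability $1/(Kk)$ under $P_0$. Therefore,

$$
W_{r,s,k}(y|x)=K\,P_0(y)\,\mathbf 1\{x\text{ is compatible with }y\}\tag{16}
$$

defines a channel.

**Theorem 3.** *The channel (16) satisfies $S_{\rm E}(W_{r,s,k},K)=1$, and $2r$ maximally entangled qubit pairs suffice. Moreover, for all integers $L,T\ge1$, with $\lambda=L/K$,*

$$
S(W_{r,s,k},L)\le\frac{1-(1-1/k)^{k\lambda}}{\lambda}+\frac kT+\frac{T^2\theta^r}{2\lambda}.\tag{17}
$$

*Proof:* See Appendix D. ∎

Informally, the output lists $k$ candidate messages, and entanglement tells the receiver which one was sent. An unassisted code could imitate this only if its codewords gave consistent answers in the repeated game. Since they rarely do, the code performs essentially no better than a random one.

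### C. Asymptotic Analysis as $M\to\infty$

**Theorem 4.** *There are channels $W_M$ such that $S_{\rm E}(W_M,M)=1$ and, whenever $L_M/M\to\lambda\in(0,\infty)$,*

$$
\lim_{M\to\infty}S(W_M,L_M)=\frac{1-e^{-\lambda}}{\lambda}.\tag{18}
$$

*Consequently,*

$$
\lim_{M\to\infty}\gamma_M=\sup_{W,M}\frac{S_{\rm E}(W,M)}{S(W,M)}=\frac e{e-1}.\tag{19}
$$

*Proof:* For $M<6^4$, let $W_M$ be a noiseless channel with $M$ inputs. For $M\ge6^4$, let $W_M=W_{r,s,k}$ with

$$
r=\lfloor\tfrac12\log_6M\rfloor,\qquad s=\lceil M/6^r\rceil,\qquad k=r.
$$

Then $M\le K<M+\sqrt M$, so $S_{\rm E}(W_M,M)=1$ and $L_M/K\to\lambda$. Take $T=r^2$ in (17). The last two terms vanish as $M\to\infty$, and the first tends to $(1-e^{-\lambda})/\lambda$. The matching lower bound is (5). This proves (18).

Setting $L_M=M$ shows that $\liminf_M\gamma_M$ and the supremum in (19) are at least $e/(e-1)$. The reverse inequalities follow from (6) and from (5) with $L=M$. ∎

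Theorem 4 also quantifies the gain in bits. Fix $\epsilon\in(0,1)$, and let $\lambda_\epsilon$ solve $(1-e^{-\lambda})/\lambda=1-\epsilon$. By (5), every channel that carries $M$ messages without error using entanglement carries $\lfloor\lambda_\epsilon M\rfloor$ messages with error probability at most $\epsilon$ without it. Since $S(W,L)$ is nonincreasing in $L$, (18) shows that $W_M$ carries only $(\lambda_\epsilon+o(1))M$ such messages.

Removing the entanglement from a zero-error code therefore costs $\log_2(1/\lambda_\epsilon)$ bits in the worst case as $M\to\infty$. For small $\epsilon$, we have $\lambda_\epsilon\approx2\epsilon$. At $\epsilon=10^{-5}$, the cost is about $15.6$ bits.

## V. Conclusions

We determined how much entanglement can improve coding over a classical channel in two regimes. For one bit, the largest ratio of biases is $\sqrt2$, strictly below the non-signaling value $2$. For large message sets, the largest ratio of success probabilities is $e/(e-1)$, and it is approached by assisted codes that make no errors. Maximally entangled qubit pairs and explicit measurements suffice in both cases.

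Our results do not give the value of $\gamma_M$ for any fixed $M\ge3$. They also concern the worst case over channels, and do not determine the gain on a particular channel such as the binary symmetric channel.

## Appendix A - Proof of Lemma 1

The left-hand side of (7) is affine in $B$, and every admissible $B$ is a convex combination of binary observables. We may thus assume $B^2=I$. Set

$$
G=\tfrac12(U_1+U_2),\qquad D=\tfrac12(U_1-U_2).
$$

Since $U_1^2=U_2^2=I$, we have $G^2+D^2=I$ and $GD+DG=0$. Define the real numbers

$$
g=\operatorname{tr}(\sigma G),\qquad \alpha=\operatorname{tr}(\sigma D^2)\in[0,1],\qquad t=\langle\psi|D\otimes B|\psi\rangle.
$$

The first term in (7) equals $2\sqrt2\,t$. The second satisfies

$$
\operatorname{tr}(\sigma U_1)\operatorname{tr}(\sigma U_2)=g^2-\big(\operatorname{tr}(\sigma D)\big)^2\le g^2.\tag{20}
$$

To bound the third term, write the Schmidt decomposition $|\psi\rangle=\sum_i\sqrt{\mu_i}\,|e_i\rangle|f_i\rangle$. We take matrix entries with respect to the $e_i$ on the first system and the $f_i$ on the second. For a Hermitian matrix $A$ on either system, let

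$$
q(A)=\sum_{i,j}\sqrt{\mu_i\mu_j}\,|A_{ij}|^2.
$$

The inequality $\sqrt{\mu_i\mu_j}\le(\mu_i+\mu_j)/2$ gives $q(A)\le\sum_i\mu_i(A^2)_{ii}$. Hence, $q(G)\le1-\alpha$ and $q(B)\le1$.

Moreover, $t=\sum_{i,j}\sqrt{\mu_i\mu_j}\,D_{ij}B_{ij}$. By the Cauchy–Schwarz inequality, $t^2\le q(D)q(B)\le q(D)$. On the first system, $q(A)=\operatorname{tr}(\sigma^{1/2}A\sigma^{1/2}A)$. Substituting $U_{1,2}=G\pm D$, the cross terms cancel, and we obtain

$$
\operatorname{tr}\big(\sigma^{1/2}U_1\sigma^{1/2}U_2\big)=q(G)-q(D)\le1-\alpha-t^2.\tag{21}
$$

It remains to bound $g^2$. We use a variant of the uncertainty relation for anticommuting observables (see, e.g., [17]). Consider the vectors

$$
|\xi\rangle=(G\otimes I)|\psi\rangle,\qquad|\zeta\rangle=(D\otimes B)|\psi\rangle.
$$

Their squared norms are $1-\alpha$ and $\alpha$. They are orthogonal for the real inner product $\operatorname{Re}\langle\cdot|\cdot\rangle$, because

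$$
2\operatorname{Re}\langle\xi|\zeta\rangle=\langle\psi|(GD+DG)\otimes B|\psi\rangle=0.
$$

Also, $\langle\psi|\xi\rangle=g$ and $\langle\psi|\zeta\rangle=t$. If $0<\alpha<1$, Bessel's inequality for the unit vector $|\psi\rangle$ gives $g^2/(1-\alpha)+t^2/\alpha\le1$. Equivalently,

$$
g^2\le1-\alpha+t^2-\frac{t^2}{\alpha}.\tag{22}
$$

This also holds for $\alpha=1$, where $g=0$. By (20)–(22), for $\alpha>0$ the left-hand side of (7) is at most

$$
2+2\sqrt2\,t-2\alpha-\frac{t^2}{\alpha}=2-\Big(\sqrt{2\alpha}-\frac t{\sqrt\alpha}\Big)^2\le2.
$$

If $\alpha=0$, then $t=0$, and (20) and (21) bound the left-hand side by $g^2+1\le2$. ∎

## Appendix B - Proof of Theorem 1

For $y\in\mathcal Y$ and $\tau\in[0,1]$, let $f_{y,\tau}(x)=1$ if $W(y|x)>\tau$, and let $f_{y,\tau}(x)=-1$ otherwise. Then

$$
W(y|x)=\frac12\int_0^1\big(1+f_{y,\tau}(x)\big)\,d\tau,\tag{23}
$$

$$
\big|W(y|x)-W(y|x')\big|=\frac12\int_0^1\big(1-f_{y,\tau}(x)f_{y,\tau}(x')\big)\,d\tau.\tag{24}
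$$

Define $U_m^{y,\tau}=\sum_xf_{y,\tau}(x)E^m_x$ for $m=1,2$. These are binary observables, because the transmitter's measurements are projective. Substituting (23) into (9) and using $\sum_x(E^1_x-E^2_x)=0$, we obtain

$$
b=\frac14\sum_y\int_0^1\langle\psi|\big(U_1^{y,\tau}-U_2^{y,\tau}\big)\otimes B_y|\psi\rangle\,d\tau.\tag{25}
$$

Apply Lemma 1 to $U_1^{y,\tau}$, $U_2^{y,\tau}$, and $B_y$. By (10), the second and third terms in (7) add up to $2\sum_{x,x'}\pi(x,x')f_{y,\tau}(x)f_{y,\tau}(x')$. Thus, the integrand in (25) is at most

$$
\sqrt2\sum_{x,x'}\pi(x,x')\big(1-f_{y,\tau}(x)f_{y,\tau}(x')\big).
$$

The distribution $\pi$ depends on neither $y$ nor $\tau$. By (24), integrating the last factor over $\tau$ and summing over $y$ gives $4\,\mathrm{TV}(x,x')$. This proves (11). ∎

## Appendix C - Proof of Theorem 2

Let $N=2^n$. There are $N(N-1)/2$ pairs $(a,a')$ with $a\cdot a'=1$. For a uniformly chosen such pair, define

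$$
c(z,z')=\mathbb E\big[(-1)^{a\cdot z+a'\cdot z'}\big].
$$

Writing the indicator of $a\cdot a'=1$ as $(1-(-1)^{a\cdot a'})/2$, we find

$$
c(z,z')=\frac{1}{N(N-1)}\sum_{a,a'\in\mathbb F_2^n}\big(1-(-1)^{a\cdot a'}\big)(-1)^{a\cdot z+a'\cdot z'}=\frac{N\,\mathbf 1\{z=z'=0\}-(-1)^{z\cdot z'}}{N-1}.\tag{26}
$$

The minimum of $c$ is $-1/(N-1)$, attained for example when $z\ne0$ and $z'=0$.

The pair $(a,a')$ is part of the output, and its distribution does not depend on the input. Hence, the total variation distance between two inputs is the probability that their parity bits differ. This probability equals

- $(1-c(z,z'))/2$ for the inputs $(1,z)$ and $(2,z')$;
- $(1-c(z+z',0))/2$ for the inputs $(1,z)$ and $(1,z')$;
- $(1-c(0,z+z'))/2$ for the inputs $(2,z)$ and $(2,z')$.

Maximizing gives $\beta(V_n)=N/(2(N-1))$.

For the assisted code, the terminals share $|\Phi\rangle$ on $n$ qubit pairs. The transmitter measures all its qubits in the eigenbasis of $Z$ if $m=1$, and in the eigenbasis of $X$ if $m=2$. It sends $(m,z)$, where $z$ is the outcome. Denoting the projectors by $E^m_z$, we have

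$$
\sum_z(-1)^{a\cdot z}E^1_z=Z^a,\qquad\sum_z(-1)^{a'\cdot z}E^2_z=X^{a'}.
$$

When $a\cdot a'=1$, these two matrices anticommute. Therefore, $C_{a,a'}=(Z^a-X^{a'})/\sqrt2$ is a real symmetric binary observable. On observing $y=(a,a',w)$, the receiver uses $B_y=(-1)^wC_{a,a'}$. By (9),

$$
b=\frac12\,\mathbb E\,\langle\Phi|(Z^a-X^{a'})\otimes C_{a,a'}|\Phi\rangle=\frac{1}{\sqrt2}\,\mathbb E\Big[\frac{\operatorname{tr}(C_{a,a'}^2)}{N}\Big]=\frac1{\sqrt2}.
$$

This proves (12). ∎

## Appendix D - Proof of Theorem 3

We begin with the assisted code, whose message set is $\mathcal V$. The terminals share $r$ blocks, each consisting of two maximally entangled qubit pairs. To send $v=(\ell_1,\dots,\ell_r,i)$, the transmitter measures the three commuting observables of $\ell_t$ on block $t$, for every $t$. The outcomes form an answer $a$ for $v$, and the transmitter sends $(v,a)$.

On observing $y=(u,v_1,\dots,v_k,h)$, the receiver measures the observable of cell $c_t$ on block $t$, for every $t$. Let $w\in\{\pm1\}^r$ be the outcomes. By (16), the input is compatible with $y$, so $v\sim u$. Every observable $O$ in (14) is real symmetric, so $\langle\Phi|O\otimes O|\Phi\rangle=1$. Hence, $w=p_{v,u}(a)$ with probability one. By (15), $v_{h(w)}=v$, and the receiver decodes without error.

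We now bound the success probability of an unassisted code with $L$ codewords. By (3) and (16), it equals

$$
\frac1\lambda\,P_0\big[\text{some codeword is compatible with }y\big].\tag{27}
$$

Let $n_v$ be the number of codewords with first component $v$. The average of $n_v$ over $\mathcal V$ is $\lambda$. Discard all codewords whose first component satisfies $n_v>T$. A discarded codeword can be compatible with $y$ only if $n_{v_j}>T$ for some $j$. By Markov's inequality and the union bound, this event has probability at most

$$
k\lambda/T.\tag{28}
$$

For the retained codewords, define

$$
\Lambda_j=\{p_{v_j,u}(a):(v_j,a)\text{ is a retained codeword}\},\qquad d_w=|\{j\in[k]:w\in\Lambda_j\}|.
$$

No retained codeword is compatible with $y$ if and only if $w\notin\Lambda_{h(w)}$ for every $w\in\{\pm1\}^r$. The values $h(w)$ are independent and uniform on $[k]$. Given $(u,v_1,\dots,v_k)$, this event therefore has probability $\prod_w(1-d_w/k)$.

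For $0\le d\le k$, the Bonferroni inequalities give

$$
0\le1-\frac dk\le\Big(1-\frac1k\Big)^d\le1-\frac dk+\frac1{k^2}\binom d2.
$$

The difference between two products of numbers in $[0,1]$ is at most the sum of the absolute differences of their factors. Furthermore, $\sum_wd_w=\sum_j|\Lambda_j|$ and $\sum_w\binom{d_w}2=\sum_{j<j'}|\Lambda_j\cap\Lambda_{j'}|$. It follows that

$$
\prod_w\Big(1-\frac{d_w}k\Big)\ge\Big(1-\frac1k\Big)^{\sum_j|\Lambda_j|}-\frac1{k^2}\sum_{j<j'}|\Lambda_j\cap\Lambda_{j'}|.\tag{29}
$$

Since $\mathbb E|\Lambda_j|\le\mathbb E[n_{v_j}]=\lambda$, Jensen's inequality shows that the first term on the right has expectation at least $(1-1/k)^{k\lambda}$.

To bound the second term, we turn the code into a classical strategy for the $r$-fold magic square game:

1. The first player appends a uniform index in $[s]$ to its lines, obtaining $v_1$. It returns the answer of a uniformly chosen retained codeword with first component $v_1$.
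2. The second player receives $u$ and privately draws $v_2$ uniformly from $\{v:v\sim u\}$. It returns a uniformly chosen element of $\Lambda_2$.

A player whose list is empty answers arbitrarily. The triple $(u,v_1,v_2)$ has the same distribution as under $P_0$. Both lists have at most $T$ elements. Hence, given this triple, each $w\in\Lambda_1\cap\Lambda_2$ is the common answer on the cells $u$ with probability at least $1/T^2$. The players thus win with probability at least $\mathbb E|\Lambda_1\cap\Lambda_2|/T^2$, and the parallel repetition theorem gives

$$
\mathbb E|\Lambda_1\cap\Lambda_2|\le T^2\theta^r.\tag{30}
$$

By symmetry, the same bound holds for every pair $j<j'$. Combining (28)–(30), the probability in (27) is at most

$$
1-\Big(1-\frac1k\Big)^{k\lambda}+\frac{k\lambda}T+\frac{T^2\theta^r}2.
$$

Dividing by $\lambda$ proves (17). ∎
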